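# Comparing Complexity: A Short Proof that Optimal Task Complexity Rises with Cognitive Ability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gill and Qiao (2026) model a decision-maker who weighs the larger reward from a complex task against the larger risk of a mistake. Their main theoretical result says that her optimal complexity weakly increases with her cognitive ability. I prove this result over their whole parameter range from one difference of squares and the slope and intercept of one straight line. The proof never locates the optimum, takes no derivative, and has no separate cases. It applies to every menu of tasks, so it covers continuous and binary choice together. The same line also shows exactly when the result fails.

**Keywords:** *Task Choice, Cognitive Ability, Monotone Comparative Statics, Single Crossing*

**JEL Classification:** *C61, D81, J24*

## I. Introduction

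A harder task usually pays more and fails more often. One might expect abler people to take on harder tasks, but ability also makes easy tasks safer. Which effect dominates depends on how ability and complexity interact.

Gill and Qiao (2026) study this question when the mistake probability is bilinear in ability and complexity. Their Proposition 1 shows that optimal complexity weakly increases with ability. They state it for a nonpositive interaction coefficient, and their proof extends it to positive coefficients below an explicit bound. I take the result at full strength to include this extension. Their proof derives first- and second-order conditions, solves for the unconstrained optimum, imposes the constraints, and signs the derivative of a quotient.

This note replaces those steps with one observation: *the harder of two tasks is weakly better exactly when the mistake formula, evaluated at the sum of the two complexities, is at most one.* At a fixed sum, the formula is a straight line in ability. If an abler person picks the easier task, the line has a nonnegative slope and an intercept of at most one. Multiplying these two inequalities contradicts Gill and Qiao's bound.

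The closest earlier work is Gill and Qiao's own proof for binary choice (their Proposition 2), which contains the factorization that I use, written out in the coefficients. They differentiate it in ability, which yields a different bound from the one in their Proposition 1. My contribution is to read the factor as the mistake formula and to use its intercept along with its slope. This makes a separate analysis of continuous choice unnecessary.

The note also draws on the literature on monotone comparative statics. Comparing two types' choices with each other is the standard argument associated with Topkis (1978); Border (2000) gives a one-dimensional exposition. Tracking the sign of a payoff difference, instead of its size, is the single-crossing idea of Milgrom and Shannon (1994), and my proof amounts to a direct check of their strict single-crossing property. That rankings switch at most once when payoffs are affine in the type is familiar from Grandmont's (1978) intermediate preferences. These ideas are not mine, but the proofs below invoke no result from these papers or from Gill and Qiao.

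Section II states the model and the results. Section III compares the proof with the standard alternatives, and Section IV concludes. Appendix A contains the proofs.

## II. Model

The model is that of Gill and Qiao (2026). A decision-maker has ability $a\in[0,1]$, and a task has complexity $c\in[0,1]$.

### II.A. Mistake Probability Function

She makes a mistake with probability

$$P(a,c)=\alpha+\beta_1a+\beta_2c+\beta_3ac .$$

Gill and Qiao make four assumptions.

- **A-1.** $\beta_2+\beta_3a>0$ for all $a\in[0,1]$.
- **A-2.** $\beta_1+\beta_3c<0$ for all $c\in[0,1]$.
- **A-3.** $\beta_3\le0$.
- **A-4.** $0\le P\le1$ on $[0,1]^2$.

I maintain A-1, A-2, and A-4 throughout. Taking $a=0$ in A-1, $c=0$ in A-2, and $(a,c)=(0,1)$ in A-4 gives

$$\beta_1<0<\beta_2\le1-\alpha. \tag{1}$$

Hence A-3 is a special case of the bound that Gill and Qiao reach at the end of their proof:

- **A-3′.** $\beta_3<-\beta_1\beta_2/(1-\alpha)$.

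When its second argument exceeds one, $P$ denotes the same polynomial. I do not treat those values as probabilities and assume nothing further about them.

### II.B. Optimal Task Complexity and Cognitive Ability

A mistake pays $w_L$ and success pays $w_L+kc$, with $k>0$. The expected payoff is therefore

$$\pi(a,c)=w_L+kc\,[1-P(a,c)].$$

The decision-maker maximizes $\pi(a,\cdot)$ over a menu $C\subseteq[0,1]$ that does not depend on her ability. Gill and Qiao's main result is the case $C=[0,1]$ of the following.

**Proposition 1 (Optimal Complexity).** *Assume A-3, or more generally A-3′, and fix any menu. If $c$ is optimal at ability $a$ and $c'$ is optimal at ability $a'>a$, then $c'\ge c$.*

*Proof.* See Appendix A.1.1. ∎

To see why, consider two tasks whose complexities sum to $x$. Ability can work in favor of the easier task only when $x$ is large. But when $x$ is large, even the least able decision-maker already prefers the easier task, so nobody can switch to it. Assumption A-3′ says that the second threshold for $x$ comes before the first.

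Call it a *reversal* when $c$ is optimal at $a$ and some $c'<c$ is optimal at some $a'>a$. With two tasks, the same argument identifies all menus on which this happens.

**Proposition 2 (Binary Choice).** *Let $C=\{c_L,c_H\}$ with $c_L<c_H$, and let $x=c_L+c_H$. A reversal exists if and only if $P(0,x)\le1\le P(1,x)$. In particular, none exists when $\beta_3<-\beta_1/x$.*

*Proof.* See Appendix A.1.2. ∎

The last sentence is Gill and Qiao's binary result, over their full range for that result.

Their main proof also yields a formula for the optimum and strict monotonicity below the upper corner. Proposition 1 needs neither fact. For completeness, the next result recovers both and adds the exact bound on $\beta_3$.

**Proposition 3 (Continuous Choice).** *Let $C=[0,1]$.*

*(i) The optimum is unique and equals $c^*(a)=\min\{u(a),1\}$, where*

$$u(a)=\frac{1-\alpha-\beta_1a}{2(\beta_2+\beta_3a)}>0 .$$

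*(ii) Under A-3′, if $a<a'$ and $c^*(a)<1$, then $c^*(a)<c^*(a')$.*

*(iii) The function $c^*$ is weakly increasing if and only if*

$$\beta_3\le\max\left\{\frac{-\beta_1\beta_2}{1-\alpha},\ \frac{1-\alpha-\beta_1}{2}-\beta_2\right\}. \tag{2}$$

*If (2) holds but A-3′ fails, then $c^*$ is constant.*

*Proof.* See Appendix A.1.3. ∎

For example, take $(\alpha,\beta_1,\beta_2)=(0.5,-0.4,0.2)$. Then A-3′ requires $\beta_3<0.16$, while (2) requires $\beta_3\le0.25$. At $\beta_3=0.3$ the maintained assumptions still hold, but the optimum falls from $1$ to $0.9$ as ability rises from $0$ to $1$.

## III. Comparison with Earlier Arguments

Gill and Qiao's is the only proof of their proposition that I know of in the literature. Three standard methods also apply, however, and these are the relevant benchmarks. Write $m=-\beta_1\beta_2-(1-\alpha)\beta_3$, so that A-3′ reads $m>0$.

**Solving for the optimum.** As Gill and Qiao point out, the problem parallels monopoly pricing with linear demand. Their proof can be shortened by completing the square, but one must still find $u(a)$, show that it is positive, and truncate it at one. Under A-3 the numerator of $u$ rises and its denominator weakly falls, which finishes the argument. When $\beta_3>0$ both rise, and a further cross-multiplication or quotient-rule calculation is needed to extract $m$.

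**Adding the two optimality inequalities.** This is Topkis's method of increasing differences. Under A-3 alone it is about as short as my proof. Its hypothesis can fail under A-3′, however. The parameters $(\alpha,\beta_1,\beta_2,\beta_3)=(0.5,-0.4,0.5,0.3)$ satisfy A-1, A-2, A-3′, and A-4, yet

$$\pi(a,1)-\pi(a,0.8)=-k\,(0.08+0.028a)$$

decreases in ability. So this method does not by itself give the full result.

**Multiplying the two optimality inequalities.** Comparing ratios is the usual remedy in pricing problems (see, e.g., Dekel, Quah, and Sinander, 2024, Section 4.3), and it does cover A-3′. With $S=1-P$, one checks that the terms are nonnegative, multiplies, and cancels $cc'$, treating zero complexity separately. One must then prove that $S$ is strictly log-supermodular, by verifying

$$S(a',c)S(a,c')-S(a,c)S(a',c')=m\,(a'-a)(c-c').$$

Thus each standard method that reaches the full range needs a boundary case and a determinant calculation to produce $m$. The proof in Appendix A.1.1 needs neither. The two terms of $m$ appear directly, as the product of the left sides and the product of the right sides of two linear inequalities.

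## IV. Conclusion

In Gill and Qiao's model, a decision-maker's preference between an easier and a harder task depends on the tasks only through the sum of their complexities. Their main comparative static therefore reduces to a statement about one straight line, and it holds on any menu under the same parameter bound. The reduction relies on the linear success payment and the bilinear mistake probability. For other functional forms, the general single-crossing theory remains the natural tool.

## Appendix A.1. Theoretical Analysis

### Appendix A.1.1. Proof of Proposition 1

*Proof.* Since $c^2-c'^2=(c-c')(c+c')$, at every ability $t$ we have

$$\pi(t,c)-\pi(t,c')=k\,(c-c')\,[\,1-P(t,c+c')\,]. \tag{3}$$

Suppose that $c'<c$, and put $x=c+c'>0$. By (3), optimality of $c$ at $a$ and of $c'$ at $a'$ gives

$$P(a,x)\le1\le P(a',x). \tag{4}$$

Because $0\le a<a'$, the line $t\mapsto P(t,x)=(\alpha+\beta_2x)+(\beta_1+\beta_3x)\,t$ has a nonnegative slope, and hence an intercept of at most one. With the signs in (1), this reads

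$$0<-\beta_1\le\beta_3x\qquad\text{and}\qquad0<\beta_2x\le1-\alpha .$$

Multiplying and canceling $x$ gives $-\beta_1\beta_2\le\beta_3(1-\alpha)$, which contradicts A-3′. ∎

### Appendix A.1.2. Proof of Proposition 2

*Proof.* By (3), a reversal exists if and only if (4) holds for some $a<a'$ in $[0,1]$. If (4) holds, the line $P(\cdot,x)$ is nondecreasing, so $P(0,x)\le1\le P(1,x)$. Conversely, these inequalities are (4) with $a=0$ and $a'=1$. They cannot hold when the slope $\beta_1+\beta_3x$ is negative. ∎

### Appendix A.1.3. Proof of Proposition 3

*Proof.* (i) The number $u=u(a)$ is positive by (1) and A-1, and it satisfies $P(a,2u)=1$. Identity (3) holds for all real arguments, so

$$\pi(a,u)-\pi(a,c)=k(u-c)\,[P(a,2u)-P(a,u+c)]=k(\beta_2+\beta_3a)(u-c)^2 .$$

By A-1, the unique optimum is the point of $[0,1]$ nearest to $u$, which is $\min\{u,1\}$.

(ii) By Proposition 1, it suffices to rule out $c^*(a)=c^*(a')=c<1$. In that event $u(a)=u(a')=c$, so (4) holds with equality at $x=2c>0$. As shown in Appendix A.1.1, (4) with $x>0$ contradicts A-3′.

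(iii) By (i) and A-1, for every $c\in[0,1]$,

$$c\le c^*(a)\iff P(a,2c)\le1. \tag{5}$$

Suppose that $a<a'$ and $c^*(a')<c=c^*(a)$. Then $P(a,2c)\le1<P(a',2c)$ by (5). The line $P(\cdot,2c)$ is therefore increasing, so $P(0,2c)\le1<P(1,2c)$, and (5) gives $c^*(1)<c\le c^*(0)$. It follows that $c^*$ is weakly increasing if and only if $c^*(0)\le c^*(1)$.

Let $x_0=2c^*(0)=\min\{(1-\alpha)/\beta_2,\,2\}$. By (5), $c^*(0)\le c^*(1)$ is equivalent to $P(1,x_0)\le1$, that is, to

$$\beta_3\le\frac{1-\alpha-\beta_1}{x_0}-\beta_2 .$$

Since $1-\alpha-\beta_1>0$, the right side is the larger of its values at $(1-\alpha)/\beta_2$ and at $2$. These are the two terms in (2).

Finally, if A-3′ fails, then

$$P(1,2u(0))=1+\beta_1+\beta_3\,\frac{1-\alpha}{\beta_2}\ge1 .$$

Hence $u(1)\le u(0)$ by A-1, and so $c^*(1)\le c^*(0)$. If $c^*$ is also weakly increasing, it is constant. ∎
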